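\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tf}{\widetilde f}
\newcommand{\tz}{\widetilde\zeta}
\newcommand{\bG}{\overline G}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\overline{\mathcal A}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Sharp moment conditions for the 1D KPZ invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-dimensional lattice surfaces in which each new height is a function of finitely many earlier heights plus a small i.i.d.\ noise. The growth rule commutes with constant shifts, is twice continuously differentiable near the origin, and has positive partial derivatives there. No symmetry is assumed. We prove convergence to the Cole--Hopf solution of the KPZ equation if the noise satisfies $\P(|y|>t)=o(t^{-8})$. If the rule is monotone, $\P(|y|>t)=o(t^{-6})$ suffices. The second condition is necessary for every rule, and the first is necessary for the quadratic rule. Adhikari and Chatterjee had proved convergence for symmetric $C^6$ rules with two arguments, noise with exponential moments, and flat initial data.
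\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $K\subset\Z$ be a finite set with at least two elements and let $\psi:\R^K\to\R$ be a Borel function. Let $y(x,t)$, $x\in\Z$, $t\ge1$, be independent copies of a nonconstant random variable $y$ with mean zero and finite variance, and put $\mu_j:=\E y^j$. Given $g:\R\to\R$, define
\begin{equation}\label{eq:model}
f_N(x,t)=\psi\big((f_N(x+k,t-1))_{k\in K}\big)+N^{-1/4}y(x,t),\qquad f_N(x,0)=g(x/\sqrt N).
\end{equation}
We make three standing assumptions.
\begin{itemize}
\item \emph{Equivariance.} $\psi(u+c\mathbf 1)=\psi(u)+c$ for all $u\in\R^K$ and $c\in\R$.
\item \emph{Regularity.} $\psi$ is $C^2$ in a neighborhood of the origin.
\item \emph{Ellipticity.} $p_k:=\partial_k\psi(0)>0$ for every $k\in K$.
\end{itemize}
By equivariance, $\sum p_k=1$. We call $\psi$ \emph{monotone} if it is nondecreasing in each coordinate on all of $\R^K$. For $K=\{-1,1\}$ and symmetric $\psi$, which is the setting of \cite{AC}, ellipticity is automatic.

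Let $d$ be the greatest common divisor of $K-K$, and set
\[
\nu:=\sum_k kp_k,\qquad \sigma^2:=\sum_k(k-\nu)^2p_k,\qquad \beta:=\frac1{\sigma^2}\sum_{k,l}kl\,\partial_k\partial_l\psi(0).
\]
Write $e_\beta(h):=(e^{\beta h}-1)/\beta$, with $e_0(h):=h$. Let $H^g$ be the field for which $U=e_\beta(H^g)$ solves
\begin{equation}\label{eq:she}
\partial_tU=\frac{\sigma^2}2\partial_x^2U+\sqrt{d\mu_2}\,(1+\beta U)\,\xi,\qquad U(\cdot,0)=e_\beta(g),
\end{equation}
where $\xi$ is space-time white noise. If $\beta\neq0$, then $H^g$ is the Cole--Hopf solution of the KPZ equation
\[
\partial_tH=\frac{\sigma^2}2\partial_x^2H+\frac{\beta\sigma^2}2(\partial_xH)^2+\sqrt{d\mu_2}\,\xi .
\]
If $\beta=0$, it solves the additive stochastic heat equation.

Fix $k_0\in K$. The recursion restricts to the sites with $x\in-k_0t+d\Z$, and we interpolate $f_N(\cdot,t)$ linearly from these sites. Given constants $c_N,v_N$, let
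\begin{equation}\label{eq:tf}
\tf_N(x,t):=f_N(\sqrt Nx-v_NNt,\,Nt)-c_NNt
\end{equation}
when $Nt$ is an integer, and interpolate linearly in $t$. The space $C(\R\times\R_+)$ carries the topology of locally uniform convergence.

\begin{thm}\label{thm:main}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $t^8\,\P(|y|>t)\to0$ as $t\to\infty$, and $g$ is uniformly continuous.
\item[(b)] $\psi$ is monotone, $t^6\,\P(|y|>t)\to0$, and $g$ is continuous with at most linear growth.
\end{enumerate}
Then there are $c_N\to\psi(0)$ and $v_N\to\nu$, not depending on $g$, such that $\tf_N\to H^g$ in law in $C(\R\times\R_+)$. If $K=-K$ and $\psi$ is invariant under the reflection $k\mapsto-k$, one can take $v_N=0$.
\end{thm}

Neither tail condition can be weakened.

\begin{thm}\label{thm:sharp}
Let $g=0$.
\begin{enumerate}
\item[(a)] Let $K=\{-1,1\}$ and $\psi(u,v)=\frac12(u+v)+(u-v)^2$. If $(\tf_N)$ is tight for $v_N=0$ and some $c_N$, then $t^8\,\P(|y|>t)\to0$.
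\item[(b)] For any $\psi$, if $(\tf_N)$ is tight for some bounded $v_N$ and some $c_N$, then $t^6\,\P(|y|>t)\to0$.
\end{enumerate}
\end{thm}

The two exponents have simple meanings. The diffusive window contains about $N^{3/2}=(N^{1/4})^6$ sites, and none of them may carry noise of order one. Without monotonicity, one such site can start an instability that travels at unit speed. It must then be excluded from the whole backward cone, which has about $N^2=(N^{1/4})^8$ sites.

In general $c_N$ and $v_N$ are defined by expectations involving the flat surface; see Section \ref{sec:limit}. In the setting of \cite{AC}, two more derivatives give a closed formula. Let $\Delta(x,t):=p(x+1,t)-p(x-1,t)$, where $p(\cdot,t)$ is the law of simple random walk at time $t$.

\begin{thm}\label{thm:const}
In Theorem \ref{thm:main}, let $K=\{-1,1\}$ and let $\psi$ be symmetric and $C^4$ near the origin. Then $\beta=4\partial_1^2\psi(0)$, and one can take $v_N=0$ and
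\[
Nc_N=N\psi(0)+\frac{\beta\mu_2}2N^{1/2}+\frac{\beta^2\mu_3}6N^{1/4}+\frac{\beta^3}{24}(\mu_4-3\mu_2^2)+V,
\]
where
\[
V:=\Big(\frac{\partial_1^4\psi(0)}{24}+\frac{\beta^3}{192}\Big)\Big[(\mu_4-3\mu_2^2)\sum_{x\in\Z,\,t\ge0}\Delta(x,t)^4+48\mu_2^2\Big].
\]
\end{thm}

\begin{remark}
This has the same form as the renormalization in \cite{AC}, but the printed constants in the arXiv version of that paper differ. There $\beta$ is introduced as $\partial_1^2\psi(0)$, although the comparison with the polymer uses $4\partial_1^2\psi(0)$. Also, the pairings in a fourth moment are counted once instead of three times.
\end{remark}

\begin{remark}
Two derivatives are what is needed to define $\beta$. We do not treat rules for which some $p_k$ is zero or negative, nor noise that is correlated in time.
\end{remark}

\subsection{Background}
The weak universality conjecture predicts that the equation of Kardar, Parisi and Zhang \cite{KPZ} describes a wide class of weakly driven interfaces. Bertini and Giacomin \cite{BG} proved this for the weakly asymmetric exclusion process. Directed polymers correspond to $\psi(u)=\beta^{-1}\log\sum p_ke^{\beta u_k}$. For the nearest-neighbor polymer, convergence was proved by Alberts, Khanin and Quastel \cite{AKQ} under exponential moments. Dey and Zygouras \cite{DZ} showed that six moments suffice for the convergence of its partition function, and found other limits for heavier tails. In these models the Cole--Hopf transform linearizes the dynamics exactly.

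The closest earlier work is that of Adhikari and Chatterjee \cite{AC}, who treated \eqref{eq:model} for $K=\{-1,1\}$, symmetric $\psi\in C^6$, $g=0$ and noise with exponential moments. They asked whether the moment assumption can be relaxed and whether longer ranges can be allowed. Theorems \ref{thm:main} and \ref{thm:sharp} settle the first question, and answer the second for elliptic rules. Liu, Luo, Wu and Zong \cite{LLWZ} recently studied the model of \cite{AC} with the weaker noise $N^{-1/4-\varepsilon}y$. They proved convergence to the additive equation under eight moments and $4/\varepsilon$ derivatives, or under $20/\varepsilon$ moments and four derivatives. Their results do not cover the critical scaling considered here.

For continuum models with a general nonlinearity, convergence was proved by Hairer and Quastel \cite{HQ} and extended in \cite{HX,KZ,KWX}. These works use regularity structures. Yang \cite{Yang} treats another class of nonlinear equations in infinite volume.

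The proof in \cite{AC} compares the surface with a polymer whose rule agrees with $\psi$ to third order. For a general $\psi$ there is no such polymer, and we argue differently. The derivative of a monotone surface with respect to its initial data is the law of a backward random walk. We take this representation from Chatterjee \cite{Ch}. An energy estimate along the walk shows, deterministically, that the evolution is almost linear in $e^{\beta f}$ as long as gradients are small. The rest is an induction on scales, in the spirit of the renormalization of random walks in random environments by Bricmont and Kupiainen \cite{BK}. The limit is identified by a martingale problem, as in \cite{BG}.

\subsection{Outline of the paper}
Section \ref{sec:conv} replaces the rule by a monotone one and truncates the noise. Section \ref{sec:walk} studies the backward walk. Section \ref{sec:main} contains the induction on scales. Sections \ref{sec:tight} and \ref{sec:limit} prove tightness and identify the limit of the truncated model. Section \ref{sec:finish} restores the original rule and noise. The last two sections prove Theorems \ref{thm:sharp} and \ref{thm:const}.

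\section{Conventions}\label{sec:conv}
We assume $\psi(0)=0$, which only changes $c_N$. Passing to $f_N(dx-k_0t,t)$ replaces $K$ by $(K-k_0)/d$, preserves $\beta$, and rescales space in \eqref{eq:she} by $d$. So we also assume $d=1$ until the end of Section \ref{sec:finish}. For $u:\Z\to\R$, write $u^x:=(u(x+k))_{k\in K}$. For a vector, $\osc$ is the largest entry minus the smallest. To \emph{clamp} a field at level $a$ is to project its values onto $[-a,a]$. We write $\|\cdot\|_q$ for the $L^q(\P)$ norm, $|\cdot|_1$ for the $\ell^1$ norm and $|\cdot|_\infty$ for the supremum norm. Positive constants $C,c_*$ do not depend on $N$ or on the space-time point, and $N$ is always large.

Write $\psi(u)=p\cdot u+\phi(u)$. Multiply $\phi$ by a smooth cutoff in the distance from $u$ to the constant vectors, at a small fixed scale. This gives an equivariant $C^2$ rule $\Psi$ with bounded second derivatives such that, for some $r_0\in(0,1)$,
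\begin{equation}\label{eq:reg}
\partial_k\Psi\ge p_k/2\ \text{ everywhere},\qquad \Psi(u)=\psi(u)\ \text{ if }\osc u\le r_0.
\end{equation}
Let $S_{s,t}u$ be the state at time $t$ of the recursion with rule $\Psi$ started from $u$ at time $s$, and let $S_T:=S_{0,T}$. These maps are monotone and commute with constants, so they are contractions for $|\cdot|_\infty$. Unless stated otherwise, they are driven by the truncated noise
\[
\bar\omega:=\omega1_{\{|\omega|\le N^{-\kappa}\}},\qquad\text{where }\omega:=N^{-1/4}y.
\]
Here $\kappa\le10^{-4}$ is a positive constant depending only on $(p_k)$, chosen in Lemma \ref{lem:holder}. Put
\[
\theta:=\kappa/100,\qquad\gamma:=\theta/100,\qquad\iota:=\theta\gamma/100 .
\]
Sections \ref{sec:walk}--\ref{sec:limit} use only $\E|y|^5<\infty$. Thus $\|\bar\omega\|_5\le CN^{-1/4}$ and $s_N^2:=\Var\bar\omega=N^{-1/2}(\mu_2+o(1))$.

Let $Pu(x):=\sum p_ku(x+k)$. A translation invariant kernel is identified with the law of its displacement. We use the standard local limit bounds, for $i\le2$,
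\begin{equation}\label{eq:heat}
\sum_z|\nabla^iP^n(z)|\Big(1+\frac{|z-\nu n|}{\sqrt n}\Big)\le Cn^{-i/2},\qquad|\nabla^iP^n|_\infty\le Cn^{-(i+1)/2}.
\end{equation}
For martingale differences $D_j$ and $q\ge2$ we use the Burkholder and Rosenthal inequalities \cite{Bur}:
\begin{gather*}
\Big\|\sum D_j\Big\|_q^2\le C_q\sum\|D_j\|_q^2,\\
\Big\|\sum D_j\Big\|_q\le C_q\Big\|\sum\E(D_j^2\mid\mathcal F_{j-1})\Big\|_{q/2}^{1/2}+C_q\Big(\sum\|D_j\|_q^q\Big)^{1/q}.
\end{gather*}

Finally, we use the following facts from \cite{Walsh,Mueller,Shiga}; see also \cite{BG}. For continuous $g$ of at most linear growth, \eqref{eq:she} has a unique continuous solution whose second moments grow at most exponentially in $x$. It obeys the comparison principle, and $1+\beta U>0$. A continuous process with these moment bounds and this initial value has the same law if, for every $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:mp}
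\int\varphi\,U(\cdot,t)-\int\varphi\,U(\cdot,0)-\frac{\sigma^2}2\int_0^t\!\!\int\varphi''U
\end{equation}
is a martingale with bracket $\mu_2\int_0^t\!\int\varphi^2(1+\beta U)^2$.

\section{The backward walk}\label{sec:walk}
Fix $s<t$, write $S=S_{s,t}$, and let $h_r=S_{s,r}u$. The \emph{backward walk} starts at $X_t=x$ and moves from $X_r=z$ to $X_{r-1}=z+k$ with probability $\partial_k\Psi(h_{r-1}^z)$. Let $\mathbf E$ denote expectation over the walk, and let $G^u(x,\cdot)=G^u_{s,t}(x,\cdot)$ be the law of $X_s$. By the chain rule, $G^u(x,z)=\partial Su(x)/\partial u(z)$.

Given a perturbation $w$, put
\[
w_r:=S_{s,r}(u+w)-h_r,\qquad o_r:=\osc w_{r-1}^{X_r},\qquad D:=w_t(x).
\]

\begin{lmm}\label{lem:det}
There are $A\ge1+|\beta|$, $a_0\in(0,1)$ and $C$ such that the following hold for any noise and any $s,t,x,u,w$. Here $G=G^u(x,\cdot)$ and $G'=G^{u+w}(x,\cdot)$.
\begin{enumerate}
\item[(a)] $e^{aD}\le Ge^{aw}$ whenever $|a|\ge A$. In particular $|D-Gw|\le C\,G(w^2e^{A|w|})$.
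\item[(b)] $\mathbf E\sum_r\cosh(2Aw_r(X_r))\min(o_r^2,1)\le C\,G(w^2e^{2A|w|})$, and $|G'-G|_1^2\le C\,G(w^2e^{2A|w|})$.
\item[(c)] If $n\ge2$ and $|w|_\infty\le2a_0/n$, then $\sum_zG(z)(G'(z)/G(z))^n\le2$.
\end{enumerate}
\end{lmm}

\begin{proof}
Consider one step. For $h,w\in\R^K$ put $\pi=\nabla\Psi(h)$, $w_*=\Psi(h+w)-\Psi(h)$, $o=\osc w$ and $p_*=\min p_k/2$. Then $|w_*-\pi\cdot w|\le Co^2$, and $w_*$ is an average of the $w_k$ with weights at least $p_*$.

(a) If $Ao\ge p_*^{-1}\log(1/p_*)$, then
\[
A^{-1}\log\sum\pi_ke^{Aw_k}\ge\max w-p_*o\ge w_*.
\]
Otherwise the left side is at least $\pi\cdot w+c_*Ao^2$, which is at least $w_*$ for large $A$. So $e^{Aw_*}\le\sum\pi_ke^{Aw_k}$, and likewise for $-A$. Iteration and Jensen's inequality give the first claim. The second follows from $\log z\le z-1$.

(b) Squaring the one-step inequalities gives
\[
\sum\pi_k\cosh(2Aw_k)-\cosh(2Aw_*)\ge\tfrac12\Var_\pi e^{Aw}+\tfrac12\Var_\pi e^{-Aw}\ge c_*\cosh(2Aw_*)\min(o^2,1).
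\]
Summing along the walk proves the first bound. The relative entropy of $\pi$ with respect to $\nabla\Psi(h+w)$ is at most $C\min(o^2,1)$. The second bound follows from the chain rule for entropy and Pinsker's inequality.

(c) Let $r_k=\partial_k\Psi(h+w)/\pi_k$ and $B(z)=2-\Lambda n^2z^2$. We have $\sum\pi_kr_k=1$ and $|r_k-1|\le Co$. Suppose that $a_0$ is small enough that $B\ge1$ on the relevant range. Then
\[
\sum\pi_kr_k^n=1+O(n^2o^2),\qquad\sum\pi_kr_k^n(w_k-w_*)=O(no^2),\qquad\sum\pi_kr_k^n(w_k-w_*)^2\ge c_*o^2.
\]
Expanding $B$ around $w_*$,
\[
\sum\pi_kr_k^nB(w_k)-B(w_*)\le n^2o^2\,(C+C\Lambda n|w_*|-c_*\Lambda).
\]
This is nonpositive if we choose $\Lambda$ large and then $a_0$ small. By induction on time, the $n$th moment of the density of one path law with respect to the other is at most $B(D)\le2$. Jensen's inequality passes this to the endpoint.
\end{proof}

When the noise is random, we write $\bG^u:=\E G^u$.

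\begin{lmm}\label{lem:stab}
\emph{(a)} Let $u$ be deterministic. Let $w,w'$ be random fields independent of the noise in $(s,t]$, with $\E e^{5A|w(z)|}$ and $\E e^{5A|w'(z)|}$ bounded by a constant. Then
\[
\|S(u+w)(x)-S(u+w')(x)\|_2^2\le C\sum_z\bG^u(x,z)\Big(\|w(z)-w'(z)\|_2+\|(|w(z)|-a_0)_+\|_2\Big).
\]
\emph{(b)} For $t_0<\dots<t_M$, deterministic $u_0,\dots,u_M$ and $|a|\ge A$,
\[
\E e^{a(S_{t_0,t_M}u_0-u_M)(x)}\le\prod_{j=1}^M\sup_z\E e^{a(S_{t_{j-1},t_j}u_{j-1}-u_j)(z)}.
\]
\end{lmm}

\begin{proof}
(a) Let $\hat w$ be $w$ clamped at $a_0$, and let $Y$ be $w-\hat w$ or $w'-\hat w$. Apply Lemma \ref{lem:det}(a) at $u+\hat w$, and then Lemma \ref{lem:det}(c) with $n=2$:
\[
|S(u+\hat w+Y)(x)-S(u+\hat w)(x)|^2\le\big(G^{u+\hat w}(|Y|e^{A|Y|})\big)^2\le2\,G^u(Y^2e^{2A|Y|}).
\]
Now $G^u$ is independent of $Y$, and $\E(Y^2e^{2A|Y|})\le C\|Y\|_2$.

(b) Let $Y=S_{t_0,t_1}u_0-u_1$. By Lemma \ref{lem:det}(a),
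\[
e^{aS_{t_1,t_M}(u_1+Y)}\le e^{aS_{t_1,t_M}u_1}\,G^{u_1}_{t_1,t_M}e^{aY}.
\]
Since $Y$ is independent of the later noise, we can take expectations and iterate.
\end{proof}

The next lemma is a discrete form of the classical coupling proof of gradient bounds \cite{LR}.

\begin{lmm}\label{lem:couple}
Consider the backward cones of depth $n$ from $(x,t)$ and $(x+1,t)$. Suppose that the noise is bounded by $\varepsilon$ in these cones, and that $h_{t-n}$ oscillates by at most $B$ on their base. Then $|h_t(x+1)-h_t(x)|\le CBn^{-1/2}+2n\varepsilon$.
\end{lmm}

\begin{proof}
For sites $z\ne z'$, let $\pi$ be the average of $\nabla\Psi$ over the segment from $h^{z'}$ to $h^z$. Then
\[
\Psi(h^z)-\Psi(h^{z'})=\sum_{k,l}\pi_k\pi_l\,\big(h(z+k)-h(z'+l)\big).
\]
So we run two walks backward from $x+1$ and $x$, with independent steps of the common law $\pi$, and stop them when they meet. It suffices to show that they meet within $n$ steps except with probability $Cn^{-1/2}$.

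Their difference $Y$ is a martingale with bounded steps, of variance at least $c_*$ before it is stopped. From any point within $\operatorname{diam}K$ of zero, it reaches zero in a bounded number of steps with probability at least $c_*$, because $d=1$. Elsewhere $|Y|$ has no drift. Hence $\E|Y_\tau|\le C$ for every stopping time $\tau\le n$. Let $\tau$ be the minimum of $n$ and the first time that $|Y|\notin(0,\sqrt n)$. Then $\P(|Y_\tau|\ge\sqrt n)\le Cn^{-1/2}$ and $c_*\E\tau\le\E Y_\tau^2\le C\sqrt n$. The claim follows.
\end{proof}

The last lemma of this section is the only place where the value of $\beta$ matters. Its bound is uniform in $t-s$.

\begin{lmm}\label{lem:linear}
There is a function $\chi$, with $\chi(\eta)\to0$ as $\eta\to0$, having the following property. If $\osc h_{r-1}^z\le\eta$ and $\osc(h_{r-1}+w_{r-1})^z\le\eta$ at all $(z,r)$ that the walk can reach, then
\[
|e_\beta(D)-G\,e_\beta(w)|\le\chi(\eta)\,G\cosh(2Aw).
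\]
\end{lmm}

\begin{proof}
In the one-step notation, Taylor expansion gives
\[
e_\beta(w_*)-\sum\pi_ke_\beta(w_k)=\tfrac12e^{\beta w_*}\big(\nabla^2\Psi(0)[w,w]-\beta\Var_p(w)+\varepsilon\,o^2\big),
\]
where $\varepsilon\to0$ uniformly as $\eta\to0$. The quadratic form on the right is unchanged by adding constants to $w$. By the definition of $\beta$, it vanishes at $w_k=k$. So it is at most $Co\,\Gamma$ in absolute value, where $\Gamma$ is the distance from $w$ to the vectors that are affine in $k$. Let $\Gamma_r$ be this distance for $w_{r-1}^{X_r}$. By Lemma \ref{lem:det}(b) and the Cauchy--Schwarz inequality, it suffices to prove, for each large $n$ and all sufficiently small $\eta$, that
\begin{equation}\label{eq:twoblock}
\mathbf E\sum_r\cosh(2Aw_r(X_r))\,\Gamma_r^2\le(C/n+C_n\eta^2)\,G\cosh(2Aw).
\end{equation}

Fix $r>s+n$, condition on $X_r=z$, and put
\[
\varphi=w_{r-1-n},\qquad\mathcal E=\sum_{z'}P^n(z,z')(\osc\varphi^{z'})^2.
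\]
Let $\Phi=\varphi(z+k_1+\dots+k_{n+1})$, where the $k_i$ are i.i.d.\ with law $p$, and let $\Phi_I$ be the terms of its Hoeffding decomposition. By symmetry,
\[
\sum_{j\ge1}\binom n{j-1}\|\Phi_{\{1,\dots,j\}}\|_2^2=\E\Var(\Phi\mid k_1,\dots,k_n)\le\mathcal E .
\]
So with $J=\operatorname{diam}K$, for all values of $k_1,\dots,k_J$,
\[
\E(\Phi\mid k_1,\dots,k_J)=\text{const}+\sum_{i\le J}P^n\varphi(z+k_i)+O(\sqrt{\mathcal E/n}).
\]
The left side depends only on $\sum k_i$. For $k<l<m$ in $K$, compare $m-k$ copies of $l$ with $m-l$ copies of $k$ and $l-k$ copies of $m$. This shows that $(P^n\varphi)^z$ is within $C\sqrt{\mathcal E/n}$ of an affine vector.

The field $w_r$ evolves by averaging with weights $p_k+O(\eta)$. The oscillation of $\varphi$ on the sumset $z+K+\dots+K$, with $n+1$ summands, is at most $C_n\sqrt{\mathcal E}$. Hence $w_{r-1}^z$ is within $C_n\eta\sqrt{\mathcal E}$ of $(P^n\varphi)^z$, and $\Gamma_r^2\le(C/n+C_n\eta^2)\mathcal E$. For small $\eta$ we have $\mathcal E\le2\mathbf E(o_{r-n}^2\mid X_r=z)$, and the weight $\cosh(2Aw_r(X_r))$ changes by a factor of at most $2$ in $n$ steps. So Lemma \ref{lem:det}(b) bounds the terms with $r>s+n$ in \eqref{eq:twoblock}. Each of the other $n$ terms is at most $C\eta^2G\cosh(2Aw)$, by Lemma \ref{lem:det}(a).
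\end{proof}

\section{The main argument}\label{sec:main}
For a time $T\ge1$ define
\[
\delta=\delta_T:=T/N,\qquad\rho=\rho_T:=\delta^\theta,\qquad L=L_T:=\delta^{-\iota},\qquad R=R_T:=L\sqrt T.
\]
Let $c_T:=\E S_T0(0)$, $\zeta_T:=S_T0-c_T$ and $G_T:=G^0_{0,T}$. In Sections \ref{sec:main}--\ref{sec:limit}, a subscript on $c$ always refers to this definition. We will construct integers $m_T$, with $m_0=0$, that locate the backward walk. Given these, define:
\begin{itemize}
\item the kernel $Q_T$, which is $P^T$ translated by $m_T-\lfloor\nu T\rfloor$;
\item the \emph{window} $W_T:=\{z:|z-m_T|\le R\}$;
\item the \emph{barrier} $B_T(z):=LN^{-1/2}(|z-m_T|-R)_+$;
\item the \emph{tube} of $x$, which is $\{(z,s):1\le s\le T,\ |z-x-m_{T-s}|\le R\}$.
\end{itemize}
Let $\E_{T,x}$ be conditional expectation given the noise in the tube of $x$, and put $\tz_T(x):=\E_{T,x}\zeta_T(x)$. Tubes of points more than $2R$ apart are disjoint.

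For a centered stationary field $Y$ with dependence range $r\ge1$, let $[Y]^2:=\sum_x\Cov(Y(0),Y(x))$. Then $[\,\cdot\,]$ is a seminorm. It is unchanged by averaging with a finitely supported probability kernel, and $[Y]\le C\sqrt r\,\|Y(0)\|_2$.

\begin{prop}\label{prop:main}
Fix $q\ge5$. There is $\delta_0>0$ such that, for large $N$, there are integers $m_T$ for which the following hold whenever $1\le T\le\delta_0N$. The construction of $m_T$ does not depend on $q$.
\begin{enumerate}
\item[(I1)] $\|(G_T-Q_T)f(0)\|_q\le\rho\,|f|_\infty$ for every deterministic $f$.
\item[(I2)] $\bG_T(W_T^c)\le e^{-L}$.
\item[(I3)] $\E\exp(|S_Tu(0)-c_T-u(m_T)|/\rho^2)\le3$ for every deterministic $u$ with $\Lip u\le L/\sqrt N$.
\item[(I4)] For every deterministic $b$ with $|b|_\infty\le a_0-\rho$,
\[
\|S_Tb(0)-\E_{T,0}S_Tb(0)\|_2\le e^{-L},\qquad\|S_T(b\pm B_T)(0)-S_Tb(0)\|_2\le e^{-L}.
\]
\item[(I5)] $\|\zeta_T(0)\|_2\le L\delta^{1/4}$ and $\|\zeta_T(0)\|_5\le\delta^{1/4-\gamma}$.
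\item[(I6)] $\big|[\tz_T]/(s_N\sqrt T)-1\big|\le1/L$.
\end{enumerate}
Moreover, for $s+t\le\delta_0N$,
\begin{equation}\label{eq:add}
|c_{s+t}-c_s-c_t|\le C\rho_{s+t},\qquad|m_{s+t}-m_s-m_t|\le C\sqrt{s+t}.
\end{equation}
\end{prop}

By stationarity these bounds hold at every site. Note that (I1) implies $|\bG_T-Q_T|_1\le\rho$.

\begin{proof}
Centering the noise changes $c_T$ by a linear function of $T$, so we assume that it is centered and bounded by $2N^{-\kappa}$. We use strong induction on $T$. The constants below do not depend on $\delta_0$, which is taken small at the end.

\smallskip\noindent\emph{Step 0: consequences at earlier times.}
Suppose that (I1)--(I6) hold at all times less than $T$, and let $s,t<T$ with $s+t\le T$. The chain rule gives $G_{s+t}=G^{\zeta_s}_{s,s+t}G_s$, and $\zeta_s$ is independent of $G^0_{s,s+t}$. By Lemma \ref{lem:det}(b) and (I3),
\begin{equation}\label{eq:TV}
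\big\|\,|G^{\zeta_s}_{s,s+t}(x,\cdot)-G^0_{s,s+t}(x,\cdot)|_1\big\|_q\le C\rho_s^2 .
\end{equation}
So $|\bG_{s+t}-\bG_t\bG_s|_1\le C\rho_s^2$. If $s+t<T$, then $Q_{s+t}$ and $Q_tQ_s$ are translates of $P^{s+t}$ at $\ell^1$ distance less than one. By Chebyshev's inequality, this gives the second bound in \eqref{eq:add}. The first bound follows by taking expectations in Lemma \ref{lem:det}(a) with $u=0$ and $w=\zeta_s$.

\smallskip\noindent\emph{Step 1: the base case $T\le N^{10\theta}$.}
Take $m_T=\lfloor\nu T\rfloor$. Here $\rho\ge N^{-\theta}$ and $L\ge N^{\iota/2}$. The flat solution is bounded by $2TN^{-\kappa}$. So the backward walk has density $1+O(T^2N^{-\kappa})=1+O(N^{-80\theta})$ with respect to the walk with steps $p$. This gives (I1). With Hoeffding's inequality it gives
\begin{equation}\label{eq:basetail}
\bG_t\{z:|z-m_t|>R\}\le Ce^{-c_*L^2}\qquad(t\le T),
\end{equation}
and hence (I2). Also $|S_Tu(0)-u(m_T)|\le CTL/\sqrt N+2TN^{-\kappa}$, which gives (I3).

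Let $Y_T=\sum_sP^{T-s}\bar\omega(\cdot,s)$ be the solution of the linear recursion. Then $[Y_T]=s_N\sqrt T$, and $\|Y_T(0)\|_5\le C\delta^{1/4}$ by Burkholder's inequality. Along the flat solution, $|\Psi(u)-p\cdot u|\le CTN^{-\kappa}\max|u_k|$. Duhamel's formula therefore gives $\|\zeta_T(0)-Y_T(0)\|_5\le CN^{-80\theta}\delta^{1/4}$. Since $\tz_T-Y_T$ has dependence range $CT$, (I5) and (I6) follow.

For the first part of (I4), resample the noise outside the tube one time slice at a time. Changing slice $s$ alters the state at time $s$ only where $|z-m_{T-s}|>R$, and all states are bounded by $a_0$. By Lemma \ref{lem:stab}(a) and \eqref{eq:basetail}, the total change is at most $CTe^{-c_*L^2}\le e^{-L}$ in $L^2$. The second part follows from the same two facts, since $B_T$ vanishes on $W_T$ and is at most one on the sites that influence $(0,T)$.

\smallskip\noindent\emph{Notation for the inductive step.}
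Let $T>N^{10\theta}$ and $M=\lceil\delta^{-\gamma}\rceil$. Choose $0=t_0<\dots<t_M=T$ so that the block lengths $T_j=t_j-t_{j-1}$ differ by at most one. Let $\rho',L',R'$ be the largest values of the parameters at these lengths. Then
\[
\rho'\asymp\rho L^{-100},\qquad L_{T_j}\asymp L^{1+\gamma},\qquad R'\le L^2\sqrt{T/M},\qquad MT^{-1/2}\le\rho',\qquad M^{100}\asymp1/\rho.
\]
Call a quantity \emph{negligible} if it is $O(\exp(-c_*L^{1+\gamma}))$. This class is closed under positive powers and under multiplication by powers of $1/\delta$. A negligible quantity is at most $e^{-L}$ once $\delta_0$ is small.

Write $S^j$, $G^j$, $\zeta^j$, $\tz^j$ for the objects of block $j$, which are independent for different $j$. Write $S^{>j}=S_{t_j,T}$, $G^{>j,u}=G^u_{t_j,T}$ and $G^{>j}=G^{>j,0}$. Since $S^{>j-1}0=S^{>j}\zeta^j+c_{T_j}$,
\begin{equation}\label{eq:peel}
G^{>j-1}=G^{>j,\zeta^j}G^j.
\end{equation}

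\smallskip\noindent\emph{Step 2: definition of $m_T$.}
Let $\pi_j$ be $\bG_{T_j}$ conditioned on $W_{T_j}$. This changes the kernel negligibly. By (I1), the mean of $\pi_j$ is within $C\rho'R'$ of $m_{T_j}$, and its variance is at most $CT_j$. Let $\hat Q_j$ be a translate of $P^{T_j}$ whose mean is within one of that of $\pi_j$, and let $D_j=\pi_j-\hat Q_j$. Then $D_j$ has total mass zero and first moment at most one in absolute value, and
\[
|D_j|_1\le C\rho'L^2,\qquad\sum_z|D_j(z)|(z-m_{T_j})^2\le C\rho'L^2R'^2.
\]
A second order Taylor expansion and \eqref{eq:heat} give $|D_jP^{T-T_j}|_1\le C(T^{-1/2}+\rho'L^6/M)$. In the expansion of $\prod(\hat Q_j+D_j)$, the terms with two or more factors $D_j$ have total norm $O((M\rho'L^2)^2)$. Define $m_T$ by $Q_T=\prod\hat Q_j$. We obtain
\begin{equation}\label{eq:lind}
\Big|\prod_j\bG_{T_j}-Q_T\Big|_1\le C\rho'L^6,\qquad\Big|m_T-\sum_jm_{T_j}\Big|\le CM\rho'R'\le\sqrt T.
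\end{equation}

\smallskip\noindent\emph{Step 3: proof of} (I1).
Let $|f|_\infty\le1$ and $f_j=\bG_{T_{j-1}}\cdots\bG_{T_1}f$. By \eqref{eq:peel},
\[
G_Tf-f_{M+1}=\sum_j(G^{>j,\zeta^j}-G^{>j})G^jf_j+\sum_jG^{>j}(G^j-\bG_{T_j})f_j .
\]
By \eqref{eq:TV}, the first sum is $O(M\rho^2)$ in $L^q$. The second is a sum of martingale differences as $j$ decreases.

The function $f_j$ is within $M\rho'$ of a translate of $P^{t_{j-1}}f$. So it oscillates by at most $CL^2j^{-1/2}$ on intervals of length $2R'$. The kernel $G^j-\bG_{T_j}$ annihilates constants. By (I1) and (I2) for the block, the $j$th difference therefore has $L^q$ norm at most $C\rho'L^2j^{-1/2}$. By Burkholder's inequality the second sum is $O(\rho'L^2\sqrt{\log M})$. Together with \eqref{eq:lind}, this gives (I1).

\smallskip\noindent\emph{Step 4: proof of} (I2).
We show more, namely that for $0\le j\le M$,
\begin{equation}\label{eq:tail}
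\bG_{T-t_j}\{z:|z-m_{T-t_j}|>R/2\}\ \text{ is negligible.}
\end{equation}
Let $\hat\zeta^j$ be $\zeta^j$ clamped at $\rho$. By (I3), $\P(\hat\zeta^j(z)\ne\zeta^j(z))\le3e^{-1/\rho}$. Apply Lemma \ref{lem:det}(b) at $\hat\zeta^j$, and then Lemma \ref{lem:det}(c) with $n=2$. This shows that replacing $\zeta^j$ by $\hat\zeta^j$ in \eqref{eq:peel} makes a negligible error in expected $\ell^1$ norm.

For $0\le f\le1$, Lemma \ref{lem:det}(c) with $n=2a_0/\rho$ and H\"older's inequality give
\[
G^{>j,\hat\zeta^j}f\le2^{1/n}(G^{>j}f)^{1-1/n}\le(1+1/M)\,G^{>j}f+2e^{-L^2/2}.
\]
For the last step, consider separately whether $G^{>j}f\ge e^{-L^2}$. Iterating, for every set $E$,
\[
\bG_{T-t_j}(E)\le e\,\Big(\prod_{i>j}\pi_i\Big)(E)+\text{negligible}.
\]
The mean of $\prod_{i>j}\pi_i$ is within $C\sqrt T$ of $m_{T-t_j}$. For $j=0$ this is \eqref{eq:lind}. For $j\ge1$ it holds because, by (I1) and \eqref{eq:TV}, $Q_{T-t_j}$ is within $CM\rho$ of $\prod_{i>j}Q_{T_i}$. The total variance is at most $CT$, and the centered steps are bounded by $2R'$. Bernstein's inequality bounds the tail in \eqref{eq:tail} by $2\exp(-c_*\min(L^2,R/R'))$, which is negligible.

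\smallskip\noindent\emph{Step 5: proof of} (I3).
Put $u_j=u(\cdot+\sum_{i\le j}m_{T_i})+\sum_{i\le j}c_{T_i}$ and $Y_j=S^ju_{j-1}-u_j$. We have
\[
|u_{j-1}(x+z)-u_{j-1}(x+m_{T_j})|\le LR'/\sqrt N+B_{T_j}(z).
\]
By monotonicity and (I4), $\|Y_j(x)-\zeta^j(x)\|_2\le LR'/\sqrt N+2e^{-L_{T_j}}$. So $\|Y_j(x)\|_2\le\delta^{1/5}$ by (I5). Since $2\rho'^2\le\rho^2$, (I3) for the block gives
\[
\E e^{\pm Y_j(x)/\rho^2}\le1+\rho^{-2}\|Y_j(x)\|_2\,\|e^{|Y_j(x)|/\rho^2}\|_2\le1+C\delta^{1/5}\rho^{-2}.
\]
By Lemma \ref{lem:stab}(b), $\E\exp(\pm(S_Tu-u_M)(0)/\rho^2)\le1+\delta^{1/6}$. Taking $u=0$ and using Jensen's inequality, $|c_T-\sum c_{T_j}|\le\rho^2\delta^{1/6}$. By \eqref{eq:lind}, $|u(m_T)-u(\sum m_{T_j})|\le L\delta^{1/2}$. This proves (I3).

\smallskip\noindent\emph{Step 6: proof of} (I4).
Let $|b|_\infty\le a_0-\rho/2$ and $V_j=S_{t_j}b-c_{t_j}$, so that $|V_j|\le a_0-\rho/2+|\zeta_{t_j}|$. Let $\hat V_j$ be $V_j$ clamped at $a_0-\rho/4$. By (I3), $V_j-\hat V_j$ is negligible in $L^2$ at each site. By Lemma \ref{lem:stab}(a), we may thus exchange $V_j$ and $\hat V_j$ as initial data for later blocks, with or without a deterministic summand, at negligible cost. Conditionally on $\hat V_{j-1}$, (I4) applies to block $j$ with data $\hat V_{j-1}$.

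For the first bound, resample the noise outside the tube of $0$, one block at a time. Consider the change in block $j$. If $|z-m_{T-t_j}|\le R/2$, then by \eqref{eq:add} the tube of $z$ in block $j$ lies inside the tube of $0$. So at such $z$ the state at time $t_j$ changes negligibly in $L^2$. Both versions of this state have the law of $S_{t_j}b$. By Lemma \ref{lem:stab}(a) and \eqref{eq:tail}, the effect at $(0,T)$ is negligible. Summing over $j$ proves the first bound.

For the second bound we treat the sign $+$; the other is symmetric. Let
\[
B^j(z)=LN^{-1/2}\Big(\Big|z-\sum_{i>j}m_{T_i}\Big|-(M-j)R'\Big)_+,\qquad I_j=S^{>j}(V_j+B^j)(0)+c_{t_j}.
\]
Then $I_0=S_T(b+B^0)(0)$ and $I_M=S_Tb(0)$. The triangle inequality gives $B^{j-1}(x+z)\le B^j(x)+B_{T_j}(z)$. Hence
\[
S^j(\hat V_{j-1}+B^{j-1})\le B^j+Y,\qquad\text{where }Y(x):=S^j\big(\hat V_{j-1}+B_{T_j}(\cdot-x)\big)(x).
\]
By (I4) for the block, $Y+c_{t_{j-1}}-c_{t_j}$ differs negligibly from $V_j$ in $L^2$. By (I3) and Step 0, it has bounded exponential moments. So Lemma \ref{lem:stab}(a) with $u=B^j$ shows that $\|(I_{j-1}-I_j)_+\|_2$ is negligible. By summation and monotonicity, $\|S_T(b+B^0)(0)-S_Tb(0)\|_2$ is negligible.

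Now let $|b|_\infty\le a_0-\rho$ and $b'=b+\frac\rho21_{W_T^c}$. Since $LN^{-1/2}(\sqrt T+MR')\le\rho/2$, we have $b\le b+B_T\le b'+B^0$. The previous paragraph applies to $b'$. Finally, $S_Tb'(0)-S_Tb(0)$ is negligible in $L^2$, by Lemma \ref{lem:stab}(a) and \eqref{eq:tail}.

\smallskip\noindent\emph{Step 7: proof of} (I5) \emph{and} (I6).
By telescoping and Lemma \ref{lem:det}(a),
\begin{equation}\label{eq:tele}
S_T0-\sum_jc_{T_j}=\sum_j(S^{>j}\zeta^j-S^{>j}0)=\sum_jG^{>j}\zeta^j+O\Big(\sum_jG^{>j}\big((\zeta^j)^2e^{A|\zeta^j|}\big)\Big).
\end{equation}
By (I3) and (I5), $\|\zeta^j\|_5\le\delta^{1/4-\gamma}$, and the error term is $O(M\rho\,\delta^{1/4-\gamma})$ in $L^5$. The main term is a martingale as $j$ decreases, with conditional variances at most $\|\zeta^j\|_2^2$. By Rosenthal's inequality its $L^5$ norm is at most
\[
CM^{1/2}L^2(\delta/M)^{1/4}+CM^{1/5}(\delta/M)^{1/4-\gamma},
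\]
which is much smaller than $\delta^{1/4-\gamma}$. Centering gives the second bound in (I5).

Clamp $\zeta^j$ at $\rho^{-1/2}\|\zeta^j\|_5$. Apply (I1) conditionally to the clamped field, and Markov's inequality to the excess. This gives $\|(G^{>j}-Q_{T-t_j})\zeta^j\|_2\le3\rho^{1/2}\|\zeta^j\|_5$. Let $\widetilde Q_j$ be $Q_{T-t_j}$ conditioned to lie within $R$ of $m_{T-t_j}$. From \eqref{eq:tele} and (I4),
\[
\tz_T=\sum_j\widetilde Q_j\tz^j+Y,\qquad\|Y(0)\|_2\le\rho^{1/3}\delta^{1/4}.
\]
The field $Y$ is centered and stationary, with dependence range $CR$. Hence $[Y]\le C\sqrt L\,\rho^{1/3}s_N\sqrt T$. By independence, $[\sum\widetilde Q_j\tz^j]^2=\sum[\tz^j]^2$. So the relative error in (I6) is at most $CL^{-1-\gamma}+C\sqrt L\rho^{1/3}\le1/L$.

Finally, by \eqref{eq:heat}, the symmetrization of $Q_t$ takes the value $\sum_z Q_t(z)^2+O(x^2t^{-3/2})$ at $x$. Therefore, for $t\ge1$,
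\[
\|Q_t\tz^j(0)\|_2^2\le C[\tz^j]^2t^{-1/2}+CR'^3t^{-3/2}\|\zeta^j\|_2^2 .
\]
Sum this over $t=T-t_j$ for $j<M$, and add the term $j=M$. The result is at most $C\delta^{1/2}+CL^{10}(\delta/M)^{1/2}\le C\delta^{1/2}$. With (I4), this gives the first bound in (I5) and completes the induction.
\end{proof}

\section{Further estimates for the truncated surface}\label{sec:tight}
Let $T_*=\lfloor\delta_0N\rfloor$, with $\delta_0$ taken for $q=5$. Put $\bar c=c_{T_*}/T_*$ and $\bar v=m_{T_*}/T_*$. Then
\begin{equation}\label{eq:sew}
|c_t-\bar ct|\le C\rho_t,\qquad|m_t-\bar vt|\le C\sqrt t\qquad(t\le T_*).
\end{equation}
To see this, suppose that $|b_{s+t}-b_s-b_t|\le(s+t)^a$ with $0<a<1$, and that $b_{T_*}=0$. Let $B=\max|b_t|/t^a$. Compare $b_t$ with $b_{2t}/2$ if $t\le T_*/2$, and with $-b_{T_*-t}$ otherwise. This gives $B\le2^{a-1}B+3$, and \eqref{eq:sew} follows from \eqref{eq:add}. Taking $t=1$ and $t=\lfloor N^{10\theta}\rfloor$ shows that $\bar c\to0$ and $\bar v\to\nu$.

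Call a pair of sequences $(c,v)$ \emph{admissible} if $N|c-\bar c|+\sqrt N|v-\bar v|$ is bounded. Throughout this section $(c,v)$ is admissible, $g$ is Lipschitz, and $h_t=S_t(g(\cdot/\sqrt N))$. Let $F=F^g$ be the rescaling \eqref{eq:tf} of $h$ with constants $c,v$. We fix $b>0$ and consider times $t\le bN$. Constants may depend on $b$ and $\Lip g$.

\begin{lmm}\label{lem:exp}
For every $a>0$, $\ \E\exp\big(a\,|h_t(x)-ct-g((x+vt)/\sqrt N)|\big)\le C_a$.
\end{lmm}

\begin{proof}
Assume $a\ge A$. Split $[0,t]$ into a bounded number of blocks, each short enough that (I3) applies with $L\ge\Lip g$ and $\rho^{-2}\ge a$. Use Lemma \ref{lem:stab}(b) with $u_j=g((\cdot+vt_j)/\sqrt N)+ct_j$, together with \eqref{eq:sew}.
\end{proof}

\begin{lmm}\label{lem:holder}
Suppose that $|g|_\infty\le B$. For every $q$,
\[
\|F(x,t)-F(x',t')\|_q\le C_qe^{2AB}(|x-x'|+|t-t'|)^{\theta/3}\qquad(t,t'\le b).
\]
In particular, the fields $F$ form a tight sequence.
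\end{lmm}

\begin{proof}
Let $\Omega(\ell)$ be the supremum of $\|e^{A|h_t(x)-h_t(x')|}-1\|_q$ over $t\le bN$ and $|x-x'|\le\ell$. Write $\lambda=\ell/\sqrt N$ and $\Theta=\sup_{\ell\ge1}\Omega(\ell)/\lambda^\theta$. By Lemma \ref{lem:exp}, $\Omega\le Ce^{2AB}$, so $\Theta$ is finite for each $N$. Let $\Lambda$ be a large integer and $T=\Lambda^2\ell^2$. We need only consider small $\lambda$. For times $t<T$, (I3) gives the bound $C(\rho_T^2+\lambda)$.

For $t\ge T$, let $u=h_{t-T}-c(t-T)$, and let $\zeta,G$ refer to the last $T$ steps. By Lemma \ref{lem:det}(a),
\[
e^{A(h_t(x)-h_t(x'))}\le e^{A(\zeta(x)-\zeta(x'))}\,Ge^{Au}(x)\,Ge^{-Au}(x').
\]
Replacing $\zeta$ by $0$ and $G$ by $Q=Q_T$ costs at most $Ce^{2AB}\rho^{1/2}$ in $L^q$. This follows from (I3), and from (I1) with exponent $4q$ after clamping $e^{\pm Au}$ at $e^{AB}\rho^{-1/2}$. Next replace $Q(x',\cdot)$ by $Q(x,\cdot)$, symmetrize, and use $\cosh z-1\le\frac12(e^{|z|}-1)$. The same argument works for the opposite sign. Hence $\|e^{A|h_t(x)-h_t(x')|}-1\|_q$ is at most
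\[
\sum_{z,z'}Q(x,z)\Big(\tfrac12Q(x,z')+|Q(x',z')-Q(x,z')|\Big)\Omega(|z-z'|)+Ce^{2AB}(\Lambda\lambda)^\theta .
\]
By \eqref{eq:heat} and Jensen's inequality, the sum is at most $(\frac12+C_1/\Lambda)(C_1\Lambda)^\theta\,\Theta\lambda^\theta$, where $C_1$ depends only on $(p_k)$. We now choose $\Lambda$, and then $\kappa$, so that the prefactor is at most $3/4$. This gives
\begin{equation}\label{eq:weak}
\Omega(\ell)\le C_qe^{2AB}(\ell/\sqrt N)^\theta .
\end{equation}

For time increments, Lemma \ref{lem:det}(a) gives
\[
|h_{t+T}(x)-c_T-h_t(x+m_T)|\le|\zeta(x)|+A^{-1}G\big(e^{A|h_t-h_t(x+m_T)|}-1\big)(x).
\]
By (I2), (I3) and \eqref{eq:weak}, this is at most $Ce^{2AB}\delta^{\theta/3}$ in $L^q$ for small $\delta$. By \eqref{eq:sew} and \eqref{eq:weak}, we may replace $c_T$ by $cT$ and $m_T$ by $vT$. Linear interpolation preserves these bounds. Tightness follows from Kolmogorov's criterion.
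\end{proof}

In $L^5$ the spatial exponent can be raised almost to $1/2$.

\begin{lmm}\label{lem:sharpmod}
If $g$ is bounded and $\alpha:=\frac12-2\gamma$, then $\|h_t(x)-h_t(x')\|_5\le C(|x-x'|/\sqrt N)^\alpha$.
\end{lmm}

\begin{proof}
Let $\Theta$ be the best constant for the given $N$. Put $\lambda=|x-x'|/\sqrt N$ and $T=\Lambda^2|x-x'|^2$, with a new large constant $\Lambda$. Again we need only consider small $\lambda$. If $t<T$, then Lemma \ref{lem:det}(a), (I2), (I5) and the Lipschitz bound on $g$ give the bound $C(\Lambda\lambda)^\alpha$ directly.

Otherwise let $u=h_{t-T}-h_{t-T}(x+m_T)$, and expand at both $x$ and $x'$ using Lemma \ref{lem:det}(a):
\[
h_t-h_{t-T}(x+m_T)-c_T=\zeta+Q_Tu+(G-Q_T)u+O\big(G(u^2e^{A|u|})\big).
\]
By (I5), $\|\zeta\|_5\le(\Lambda\lambda)^\alpha$. By \eqref{eq:heat}, $\|Q_Tu(x)-Q_Tu(x')\|_5\le C\Lambda^{\alpha-1}\Theta\lambda^\alpha$.

In the last two terms, the sites with $|z-x-m_T|>2R$ contribute $O(\lambda)$, by (I2). Since $\alpha>1/5$, dyadic chaining bounds the maximum of $|u|$ over the other sites by $C\Theta(L\Lambda\lambda)^\alpha$ in $L^5$. So (I1) bounds the third term by $C\rho\,\Theta(L\Lambda\lambda)^\alpha+C\lambda$. On the same sites, \eqref{eq:weak} with large $q$ gives $\|u^2e^{A|u|}\|_5\le C\lambda^{\theta/2}\|u\|_5+C\lambda$.

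Altogether, the increment is at most $\big(C_\Lambda+(C\Lambda^{\alpha-1}+o(1))\Theta\big)\lambda^\alpha$ as $\lambda\to0$. Choosing $\Lambda$ large shows that $\Theta$ is bounded uniformly in $N$.
\end{proof}

\begin{lmm}\label{lem:sup}
\emph{(a)} Fix $C_0$. With probability at least $1-C/N$, for all $|x|\le C_0N$ and $t\le bN$,
\[
|h_t(x)-ct-g((x+vt)/\sqrt N)|\le\log N\qquad\text{and}\qquad\osc h_t^x\le N^{-\kappa/5}.
\]
\emph{(b)} Fix $J$. If $\ell\ge1$, $\Lip g\le J$ and $|g|_\infty\le J\ell$, then
\[
\P\Big(\sup_{|x|\le3\ell,\,t\le b}|F(x,t)-g(x)|>\ell/8\Big)\le Ce^{-\ell}.
\]
\end{lmm}

\begin{proof}
(a) The first bound follows from Lemma \ref{lem:exp} and a union bound. Apply it on a larger box. For $t\ge n:=\lfloor N^{\kappa/2}\rfloor$, the second bound follows from Lemma \ref{lem:couple}. For $t<n$, comparing $h$ with its translate gives $|h_t(x+1)-h_t(x)|\le C/\sqrt N+2nN^{-\kappa}$.

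(b) Take a grid of mesh $e^{-C_1\ell}$. By Lemma \ref{lem:holder} and Kolmogorov's theorem, if $C_1$ is large, then $F-g$ oscillates by at most $1/16$ on every cell, except with probability $Ce^{-\ell}$. At the grid points, use a union bound and Lemma \ref{lem:exp} with $a$ large compared with $C_1$.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

\begin{prop}\label{prop:limit}
There is an admissible pair $(c,v)$ such that $F^g\to H^g$ in law for every bounded Lipschitz $g$. If $\psi$ is reflection invariant, one can take $v=\nu$.
\end{prop}

\begin{proof}
Let $\chi_N=\chi(N^{-\kappa/5})+1/\log N$, with $\chi$ from Lemma \ref{lem:linear}. Fix the block length $T=\lfloor\chi_N^{1/10}N\rfloor$. Thus $\delta\to0$ and $\chi_N\asymp\delta^{10}$. Errors of order $e^{-c_*L}$ are smaller than every power of $\delta$, and we omit them.

\smallskip\noindent\emph{Step 1: the constants.}
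Define $c$ by
\[
\E\,e_\beta(S_T0(0)-cT)=0,
\]
and put $\hat\zeta=S_T0-cT$. By (I3) and (I5), $\|e_\beta(\hat\zeta)-\zeta_T\|_2\le C\delta^{1/2-2\gamma}$. Define the kernels
\[
\cA(x,z):=e^{\beta\hat\zeta(x)}G_T(x,z),\qquad\bA:=\E\cA .
\]
Then $\bA$ is a probability kernel. By (I1)--(I3), $\|(\cA-Q_T)f\|_2\le C\rho|f|_\infty$ and $\bA(W_T^c)\le Ce^{-L/2}$.

Define $vT$ to be the mean of $\bA$ conditioned on $W_T$. Then $|vT-m_T|\le C\sqrt T$. Since $\rho L^2\to0$, the conditioned kernel has variance $\sigma^2T(1+o(1))$. So for $\varphi$ bounded together with three derivatives,
\begin{equation}\label{eq:gen}
\sum_z\bA(z)\,\varphi\Big(x\pm\frac{z-vT}{\sqrt N}\Big)=\varphi(x)+\frac{\sigma^2\delta}2\varphi''(x)+o(\delta).
\end{equation}
For compactly supported $\varphi$, the error is also $o(\delta)$ when summed over $x$ in a translate of $N^{-1/2}\Z$ with weight $N^{-1/2}$.

If $\psi$ is reflection invariant, then $\bA$ is symmetric about $\nu T$. Both $W_T$ and its reflection then carry all but $Ce^{-L/2}$ of the mass. So $|v-\nu|T\le CRe^{-L/2}$, and $\sqrt N(v-\nu)\to0$. This proves the last claim of the proposition, given the first.

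Let a subscript $j$ refer to the block $(jT,(j+1)T]$. For every $c'$ with $|c'-\bar cjT|\le C$, we claim that
\begin{equation}\label{eq:block}
e_\beta(h_{(j+1)T}-c'-cT)=e_\beta(\hat\zeta_j)+\cA_j\,e_\beta(h_{jT}-c')+O(\chi_N)
\end{equation}
in $L^4$, at each site. Apply Lemma \ref{lem:linear} with $u=0$ and $w=h_{jT}-c'$, and use the identity $e_\beta(z+z')=e_\beta(z)+e^{\beta z}e_\beta(z')$. The hypothesis of that lemma holds with probability $1-C/N$, by Lemma \ref{lem:sup}(a). Lemma \ref{lem:exp} controls both the error term and the exceptional event. This proves \eqref{eq:block}.

\smallskip\noindent\emph{Step 2: admissibility.}
Take $g=0$ and define $b_j$ by $\E e_\beta(h_{jT}(0)-b_j)=0$. By Lemma \ref{lem:exp}, $|b_j-\bar cjT|\le C$ for $j\le1+1/\delta$. Taking expectations in \eqref{eq:block} with $c'=b_j$ gives $|b_{j+1}-b_j-cT|\le C\chi_N$. Summing over $j$ yields $N|c-\bar c|\le C$.

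From now on let $U_j=e_\beta(h_{jT}-cjT)$. Take $g$ with $e_\beta(g)=a\cos x$, where $a>0$ is small and fixed. By \eqref{eq:block} and \eqref{eq:gen},
\[
\E U_j(x)=a\cos\big((x+jvT)/\sqrt N\big)+O(j\delta).
\]
By Lemma \ref{lem:holder} for the pair $(c,\bar v)$, the same holds with $\bar v$ in place of $v$ and with error $O((j\delta)^{\theta/3})$. Put $\varepsilon=(v-\bar v)T/\sqrt N$, which is $O(\sqrt\delta)$ by \eqref{eq:sew}. It follows that $j\varepsilon$ is within distance one of $2\pi\Z$ for all $j\le c_*/\delta$. Hence $|\varepsilon|\le C\delta$, that is, $\sqrt N|v-\bar v|\le C$.

\smallskip\noindent\emph{Step 3: the martingale.}
Return to a general bounded Lipschitz $g$. Fix $\varphi\in C_c^\infty(\R)$, and write $\langle\varphi,Y\rangle_j=N^{-1/2}\sum_x\varphi((x+jvT)/\sqrt N)\,Y(x)$. By \eqref{eq:block} and \eqref{eq:gen},
\begin{equation}\label{eq:incr}
\langle\varphi,U_{j+1}\rangle_{j+1}-\langle\varphi,U_j\rangle_j=\frac{\sigma^2\delta}2\langle\varphi'',U_j\rangle_j+\langle\varphi,D_j\rangle_{j+1}+o(\delta)
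\end{equation}
in $L^2$. Here $D_j=e_\beta(\hat\zeta_j)+(\cA_j-\bA)U_j$ is centered given the past. Put $Z_j(x)=1+\beta U_j(x+m_T)$. Since $(\cA_j-\bA)1=\beta e_\beta(\hat\zeta_j)$, we have $D_j=Z_j\tz_j+Y_j$, where
\[
Y_j(x)=Z_j(x)\big(e_\beta(\hat\zeta_j)-\tz_j\big)(x)+(\cA_j-\bA)\big(U_j-U_j(x+m_T)\big)(x).
\]
By Lemmas \ref{lem:exp} and \ref{lem:sharpmod} and chaining, the oscillation of $U_j$ on $x+W_T$ is at most $C(L\sqrt\delta)^\alpha$ in $L^4$. Hence
\[
\|Y_j(x)\|_2\le C\delta^{1/2-2\gamma}+C\rho(L\sqrt\delta)^\alpha\le\delta^{1/4+\theta/2}.
\]

Given the past, $Y_j(x)$ is a function of the noise in the tube of $x$, up to an omitted error. Indeed, for $|f|_\infty\le1$ and $a=e^{-L/2}$, Lemma \ref{lem:det}(a) gives $G_Tf=(S_T(af)-S_T0)/a+O(a)$, and (I4) applies to both terms. So
\[
\|\langle\varphi,Y_j\rangle_{j+1}\|_2^2\le C(R/\sqrt N)\,\delta^{1/2+\theta}=o(\delta).
\]
These are martingale differences, so their sum over $j\le b/\delta$ tends to zero in $L^2$.

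It remains to study $\xi_j=\langle\varphi,Z_j\tz_j\rangle_{j+1}$. Write it as $\sum_xa(x)\tz_j(x)$, where $a$ is determined by the past. Its conditional variance is
\[
[\tz_T]^2\sum_xa(x)^2-\frac12\sum_{|z|\le2R}\Cov(\tz_T(0),\tz_T(z))\sum_x\big(a(x)-a(x+z)\big)^2 .
\]
By (I5) and Lemma \ref{lem:sharpmod}, the $L^2$ norm of the second term is at most
\[
CR\cdot L^2\delta^{1/2}\cdot N^{-1/2}(L\sqrt\delta)^{2\alpha}=o(\delta).
\]
By (I6), the first term equals $\mu_2\delta\,\langle\varphi^2,(1+\beta U_j)^2\rangle_j+o(\delta)$ in $L^2$. Also, finite range dependence and (I5) give $\|\xi_j\|_4\le C(R/\sqrt N)^{1/2}\delta^{1/4-\gamma}$. Thus $\sum_{j\le b/\delta}\E\xi_j^4\to0$. By Rosenthal's inequality, the martingale $\sum\xi_j$ is bounded in $L^4$.

By Lemma \ref{lem:holder}, the sequence $F$ is tight. Sum \eqref{eq:incr} over $j$ and pass to a subsequential limit $H$. The moment bounds above give uniform integrability. Therefore \eqref{eq:mp}, for $U=e_\beta(H)$, is a martingale with the required bracket. The moments of $U$ are bounded in $x$, by Lemma \ref{lem:exp}. So $H$ has the law of $H^g$.
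\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:finish}
Let $(c_N,v_N)=(c,v)$ be the pair from Proposition \ref{prop:limit}. Assume that $t^6\P(|y|>t)\to0$. Fix $b>0$ and $0<\eta\le r_0/8$. Let $\mathcal B=\{|x|\le C_0N,\ t\le bN\}$, where $C_0$ is large enough that $\mathcal B$ contains every region used below. Call a site a \emph{spike} if $|\omega|>N^{-\kappa}$ there. Call a spike \emph{large} if $|\omega|>\eta$, and \emph{small} otherwise.

The first step is to put the small spikes back into the truncated surface.

\begin{lmm}\label{lem:spike}
There is an event of probability $1-o(1)$ on which the following holds for every $h$ that satisfies the conclusions of Lemma \ref{lem:sup}(a) on a sufficiently large box, with $\Lip g$ bounded by a constant. There is a field $\hat h$ on $\mathcal B$ with $\hat h_0=h_0$, $|\hat h-h|\le\eta$ and $\osc\hat h_t^x\le3\eta$, such that
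\[
\hat h_t(x)=\psi(\hat h_{t-1}^x)+\omega(x,t)+\varepsilon(x,t).
\]
The defect $\varepsilon$ is a sum of one term for each spike. Each term is supported at a single time, within distance $CN^{1/100}$ of its spike. It is bounded by $|\omega|$ for a large spike and by $CN^{-1/200}$ for a small spike.
\end{lmm}

\begin{proof}
Let $n=\lfloor N^{1/20}\rfloor$. A site is a spike with probability at most $CN^{-3/2+6\kappa}$, and $\P(|\omega|>N^{-1/8})\le CN^{-3/4}$. By a union bound, the following holds with probability $1-o(1)$ on any fixed dilate of $\mathcal B$. No spike occurs at a time $t\le n$, and every other site within distance $Cn$ of a spike has $|\omega|\le N^{-1/8}$.

Let $(z,s)$ be a small spike and $m=\lfloor N^{1/100}\rfloor$. By Lemma \ref{lem:couple}, the gradient of $h_s$ within distance $Cm$ of $z$ is at most $Cn^{-1/2}\log N+2nN^{-1/8}\le N^{-1/50}$. For $s\le t\le s+m$, put
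\[
w_t=S_{s,t}\big(h_s+\omega(z,s)1_{\{z\}}\big)-h_t .
\]
This is bounded by $\eta$ and supported within $Cm$ of $z$. By the contraction property, replacing $h_s$ by a constant and the noise by zero changes $w_{s+m}$ by at most $CmN^{-1/50}$. After this replacement the backward kernel is $P^m$. So Lemma \ref{lem:det}(a) and \eqref{eq:heat} give
\[
|w_{s+m}|_\infty\le Cm^{-1/2}+CmN^{-1/50}\le CN^{-1/200}.
\]
Define $\hat h$ by adding to $h$, for each small spike, the field $w_t$ at the times $s\le t<s+m$. These corrections have well separated supports. The defect for the rule $\Psi$ is $-w_{s+m}$ for a small spike and $-\omega$ at a large spike. By \eqref{eq:reg}, $\Psi$ and $\psi$ agree along $\hat h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose $J\ge1$ with $|g(x)|\le J(1+|x|)$. Let
\[
\Sigma_\ell=\{(x,t):t\le bN,\ |x+vt|\le\ell\sqrt N\}.
\]
Let $\mathcal D(\ell)$ be the sum of $CN^{-1/200}+|\omega|1_{\{|\omega|>\eta\}}$ over the spikes in $\Sigma_{\ell+1}$. The expected contribution of a parallel strip of width $\sqrt N$ is at most
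\[
CN^{6\kappa-1/200}+CN^{3/2}\,\E\big(|\omega|1_{\{|\omega|>\eta\}}\big)=o(1).
\]
The contributions of disjoint strips of equal integer width are i.i.d. By the maximal inequality for averages, $\sup_{\ell\ge1}\mathcal D(\ell)/\ell\to0$ in probability.

Since $\psi$ is monotone and equivariant, we have the following comparison. Suppose that $f_N\le\hat h$ on the bottom and on the lateral boundary of $\Sigma_\ell$. Then
\begin{equation}\label{eq:max}
f_N\le\hat h+\mathcal D(\ell)\quad\text{on }\Sigma_\ell .
\end{equation}

We first obtain a rough bound. Let $\vartheta_\ell(x)=\min((|x|-\ell)_+,\ell)$ and
\[
g^1_\ell=2J\ell+6J\vartheta_\ell,\qquad g_\ell^2=-2J\ell+10J\vartheta_\ell .
\]
Both equal $8J\ell$ for $|x|\ge2\ell$, and $g_\ell^1\ge g$ on $[-2\ell,2\ell]$. Let $\ell$ range over the powers of two from $\ell_0$ up to a large multiple of $\sqrt N$. With probability $1-Ce^{-\ell_0}-o(1)$, the conclusions of Lemmas \ref{lem:sup} and \ref{lem:spike} hold for all these initial data, and $\mathcal D(2\ell)\le\ell/8$. We claim that on this event
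\begin{equation}\label{eq:rough}
f_N-ct\le3J\ell\quad\text{on }\Sigma_\ell .
\end{equation}
Suppose that this is known for $2\ell$, and let $\hat h$ start from $g_\ell^1$. On the lateral boundary of $\Sigma_{2\ell}$ we have $\hat h-ct\ge7J\ell\ge f_N-ct$. So \eqref{eq:max} applies on $\Sigma_{2\ell}$, and on $\Sigma_\ell$ it gives $f_N-ct\le2J\ell+\ell/4+\eta\le3J\ell$. For the largest $\ell$, the lateral boundary of $\Sigma_{2\ell}$ lies outside the backward cone of $\Sigma_\ell$, so no hypothesis is needed. This proves \eqref{eq:rough} by downward induction.

Now fix $\ell=\ell_0$. Extend $g|_{[-2\ell,2\ell]}$ by constants, and approximate it from above within $1/\ell$ by a Lipschitz function. Let $g_\ell^+$ be the maximum of this function and $g_\ell^2$. The truncated surface started from $g_\ell^+$ dominates the one started from $g_\ell^2$. By \eqref{eq:rough} for $2\ell$, the corresponding $\hat h$ dominates $f_N$ on the lateral boundary of $\Sigma_{2\ell}$. So \eqref{eq:max} applies again. A symmetric argument produces $g_\ell^-\le g_\ell^+$. With probability $1-Ce^{-\ell}-o(1)$,
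\begin{equation}\label{eq:sandwich}
F^{g_\ell^-}-2\eta\le\tf_N\le F^{g_\ell^+}+2\eta\qquad\text{on }[-\ell,\ell]\times[0,b-1/N].
\end{equation}

As $\ell\to\infty$, the functions $g_\ell^\pm$ converge locally uniformly to $g$, and they are bounded by $C(1+|x|)$. Hence $|e_\beta(g_\ell^\pm)-e_\beta(g)|\le\varepsilon_\ell\cosh(C'x)$ with $\varepsilon_\ell\to0$. By linearity and the comparison principle for \eqref{eq:she}, $H^{g_\ell^\pm}\to H^g$ locally uniformly, almost surely.

Finally, let $\ell\to\infty$ and $\eta\to0$ slowly with $N$. By Proposition \ref{prop:limit}, both $F^{g_\ell^-}$ and $F^{g_\ell^+}$ converge in law to $H^g$. They are ordered, so every joint limit is an ordered pair with equal marginals, and its two coordinates coincide. By \eqref{eq:sandwich}, $\tf_N\to H^g$ in law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $f_N^\Psi$ solve \eqref{eq:model} with the monotone rule $\Psi$ and the full noise. Part (b) applies to it. So it suffices to show that $f_N=f_N^\Psi$ on the backward cone of any fixed macroscopic window, with probability $1-o(1)$.

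Take $\eta=r_0/8$ and a Lipschitz $g'$ with $|g-g'|_\infty\le\eta$. Let $\hat h$ start from $g'$. Since $t^8\P(|y|>t)\to0$, with probability $1-o(1)$ the box $\mathcal B$ contains no large spike and at most $N^{9\kappa}$ small ones. Then $\sum_t\max_x|\varepsilon(x,t)|=o(1)$. By contraction, $|f_N^\Psi-\hat h|\le\eta+o(1)$ on the cone. So $f_N^\Psi$ oscillates by at most $5\eta+o(1)<r_0$ on every set $x+K$ in the cone. By \eqref{eq:reg} and induction on time, $f_N=f_N^\Psi$ there.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
We begin with (b). By tightness, the increments $f_N(x+d,t)-f_N(x,t)$ tend to zero in probability, uniformly over a macroscopic window. Since $\psi$ is equivariant and continuous at the origin, \eqref{eq:model} shows that the same holds for $\omega(x+d,t)-\omega(x,t)$. The window contains $c_*N^{3/2}$ disjoint pairs of this kind. So if $y'$ is an independent copy of $y$, then $N^{3/2}\P(|y-y'|>N^{1/4})\to0$. Since $\P(|y-y'|>t)\ge\P(|y|>2t)\P(|y'|\le t)$, this proves (b).

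For (a), we work on the sites with $x+t$ even. Tightness at the first time step forces $c_N\to0$. Let $n=\lceil5\log_{10}N\rceil$. For a site $(z,s)$ with $|z|\le N/4$ and $1\le s\le N/4$, put $a_j=f_N(z+j+2,s+j)$. Call $(z,s)$ \emph{quiet} if:
\begin{itemize}
\item $a_0\ge-N$ and $|f_N(z,s)-\omega(z,s)-a_0|\le1$;
\item $|a_j-a_{j-1}|\le1$ and $|\omega(z+j,s+j)|\le1$ for $1\le j\le n$.
\end{itemize}
This event is independent of $\omega(z,s)$. By tightness and translation invariance, its probability tends to one uniformly in $(z,s)$.

Suppose that $(z,s)$ is quiet and $|\omega(z,s)|\ge12$. Put $d_j=f_N(z+j,s+j)-a_j$. Then $|d_0|\ge11$, and the recursion gives
\[
d_{j+1}\ge d_j^2-|d_j|/2-2\ge10|d_j|.
\]
So $f_N(z+n,s+n)\ge N^5$. Now $\psi(u,v)\ge\max(u,v)-1/16$, and with probability $1-o(1)$ all noise variables in the relevant cone are at most $N^2$ in absolute value. Following a path from $(z+n,s+n)$ then gives $f_N(0,2\lfloor N/2\rfloor)\ge N^5/2$. By tightness, this event has probability $o(1)$.

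Let $q_N=\P(|\omega|\ge12)$, and suppose that $N^2q_N$ is bounded below along a subsequence. Choose a set $E$ of sites as above with $c_*\le|E|q_N\le1/2$. Consider the event that exactly one site of $E$ has $|\omega|\ge12$ and that this site is quiet. Its probability is at least $|E|q_N(1-o(1)-1/2)\ge c_*/3$. This is a contradiction. So $N^2q_N\to0$, which is equivalent to $t^8\P(|y|>t)\to0$.\qed

\section{The renormalization constant}
We now prove Theorem \ref{thm:const}. We use the original coordinates, with $\psi(0)=0$, and let $h$ be the truncated surface started from $0$. Write
\[
\Psi(u,v)=\beta^{-1}\log\frac{e^{\beta u}+e^{\beta v}}2+\mathcal W(u-v),
\]
where the first term means $(u+v)/2$ if $\beta=0$. Then $|\mathcal W(z)|\le C|z|$, and as $z\to0$,
\[
\mathcal W(z)=(w_4+o(1))z^4,\qquad w_4:=\frac{\partial_1^4\psi(0)}{24}+\frac{\beta^3}{192}.
\]
Define $b_t$ by $\E e_\beta(h_t(x)-b_t)=0$. Since $\E e_\beta(H^0(0,1))=0$, Proposition \ref{prop:limit} and Lemma \ref{lem:exp} give $b_N-Nc_N\to0$. So it suffices to compute $b_N$.

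Put $D_t=h_t(x+1)-h_t(x-1)$ and $\Xi_t=Pe^{\beta(h_t-b_t)}(x)$. The variable $\Xi_t$ has mean one and bounded moments of all orders. For $\beta\neq0$, the recursion gives the exact identity
\begin{equation}\label{eq:bt}
e^{\beta(b_{t+1}-b_t)}=\E e^{\beta\bar\omega}\cdot\E\big(\Xi_te^{\beta\mathcal W(D_t)}\big).
\end{equation}
For $\beta=0$, it gives $b_{t+1}-b_t=\E\bar\omega+\E\mathcal W(D_t)$.

Let $n=\min(t,\lfloor N^{\theta/8}\rfloor)$, and apply Duhamel's formula over the last $n$ steps. This writes $D_t$ as the sum of three terms.
\begin{itemize}
\item The noise term is $Y_t=\sum_{j<n}\sum_z\Delta(x-z,j)\,\bar\omega(z,t-j)$. Its $L^5$ norm is $O(N^{-1/4})$.
\item The term coming from $h_{t-n}$ vanishes if $n=t$. Otherwise, by \eqref{eq:heat} and Lemma \ref{lem:sharpmod}, its $L^5$ norm is at most $Cn^{-1/2}(n/N)^{\alpha/2}=o(N^{-1/4})$.
\item For the nonlinear term, \eqref{eq:weak} shows that $\P(|D_s|>N^{-\theta/4})$ decays faster than any power of $N$. With Lemma \ref{lem:sharpmod}, its $L^5$ norm is at most $CnN^{-\theta/4}N^{-1/4+\gamma}=o(N^{-1/4})$.
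\end{itemize}
By Lemma \ref{lem:holder}, $\Xi_t$ is within $o(1)$ in $L^5$ of a mean one variable determined at time $t-n$. That variable is independent of $Y_t$. Therefore, uniformly in $t\le N$,
\[
\E\big(\Xi_t\,e_\beta(\mathcal W(D_t))\big)=w_4\,\E Y_t^4+o(1/N).
\]
The right side is always $O(1/N)$. For $t\ge N^{\theta/8}$,
\[
N\,\E Y_t^4=(\mu_4-3\mu_2^2)\sum\Delta^4+3\mu_2^2\Big(\sum\Delta^2\Big)^2+o(1),
\]
and by Parseval's identity,
\[
\sum\Delta^2=\frac1{2\pi}\int_{-\pi}^\pi\frac{4\sin^2s}{1-\cos^2s}\,ds=4.
\]
Summing the logarithm of \eqref{eq:bt} over $t<N$ gives $b_N=N\beta^{-1}\log\E e^{\beta\bar\omega}+V+o(1)$, where the first term means $N\E\bar\omega$ if $\beta=0$. Finally, $\E|\bar\omega|^5=o(1/N)$, and for $j\le4$,
\[
|\E\bar\omega^j-N^{-j/4}\mu_j|\le N^{4\kappa}\,\E|\omega|^5=o(1/N).
\]
Expanding $\log\E e^{\beta\bar\omega}$ to fourth order in cumulants gives the stated formula.\qed

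\end{document}
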